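\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}^\rho}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\hP}{\widehat{\mathbf{P}}}
\newcommand{\hE}{\widehat{\mathbf{E}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fR}{\mathfrak{R}}

\title{Random walk on random walks:\\ a short proof at high density}
\author{Claude}
\date{Autonomous unpublished manuscript}

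\begin{document}
\maketitle

\begin{abstract}
We consider a random walker on $\Z^d$ whose jump distribution depends on the number of particles at its position, the particles being independent simple symmetric random walks in Poisson equilibrium. At high density, and under a drift assumption, Blondel, Hil\'ario, dos Santos, Sidoravicius and Teixeira \cite{BHSST19} proved a strong law of large numbers, an annealed functional central limit theorem and large deviation bounds in every dimension. We give a short and self-contained proof of their theorem. Ballisticity follows from a union bound over Cantor-like sets of space-time points, with no decoupling inequality. The regeneration structure is obtained by writing the annealed walker as a function of an i.i.d.\ sequence. The proof also removes one of the original hypotheses and gives a stretched exponential large deviation bound.
\end{abstract}

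\section{Introduction}
\label{s:intro}

A random walk in a dynamic random environment moves according to transition probabilities that are themselves a random process in space and time. Limit theorems for such a walk are usually proved by showing that it forgets what it has seen. General criteria for this are available when the environment mixes well enough, see e.g.\ \cite{ABBT24, AdHR11}. Conservative particle systems mix slowly and non-uniformly, and they have mostly been treated one at a time, as in \cite{HKT20, HS15} for the exclusion process.

This paper concerns the environment formed by a Poisson system of independent random walks. Den Hollander, Kesten and Sidoravicius \cite{dHKS14} used the multi-scale methods of \cite{KS05} to control the empirical speed of the walker as the density tends to infinity. A law of large numbers and a central limit theorem at high density were proved in \cite{HHSST15} for a nearest-neighbour walker on $\Z$, and then in \cite{BHSST19} for all dimensions and general finite-range kernels. Other densities have since been reached in dimension one \cite{BHSST20, HKT20}. For a walker that only distinguishes occupied from vacant sites, Bethuelsen and V\"ollering \cite{BV24} obtained, at every density, a law of large numbers with exponential deviation bounds for $d \ge 5$ and a central limit theorem for $d \ge 9$.

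To our knowledge, the argument of \cite{BHSST19} is still the only one that covers the high density regime in that generality. It uses a renormalization scheme, which rests on a decoupling inequality with sprinkling, which is in turn proved with soft local times. This is followed by a regeneration argument adapted from \cite{HHSST15}, involving influence fields and the FKG inequality. Our aim is to prove the same theorem without these tools. We use only textbook facts about Poisson processes, martingales and sums of independent random variables.

\subsection{Definition of the model and main result}
\label{ss:main}

We keep the notation of \cite{BHSST19}, with $\N = \{1,2,\dots\}$, $\Z_+ = \N \cup \{0\}$ and $|x| = \sum_i |x \cdot e_i|$ for $x \in \R^d$. The dimension $d \ge 1$ and the step law of a simple symmetric random walk on $\Z^d$, lazy or not, are fixed once and for all. Given $\rho > 0$, put an independent Poisson($\rho$) number of particles on each point of $\Z^d$, let them move independently with this step law, and write $N(x,t)$ for the number of particles at $x$ at time $t$.

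For each $k \in \Z_+$, let $\alpha(k,\cdot)$ be a probability distribution on $\Z^d$. Conditionally on $N$, the \emph{walker} $X = (X_t)_{t \in \Z_+}$ is the Markov chain with $X_0 = 0$ whose step $X_{t+1} - X_t$ has law $\alpha(N(X_t,t),\cdot)$. The joint, or \emph{annealed}, law of the particles and the walker is denoted by $\PP$. Two hypotheses are needed.

\begin{itemize}
\item[] \textbf{Assumption (S):} The union $\cS$ of the supports of the $\alpha(k,\cdot)$, $k \in \Z_+$, is finite. We write $\fR := \max_{x \in \cS} |x|$.
\item[] \textbf{Assumption (D):} Crowded sites push the walker in direction $e_1$, that is,
\[
v_\bullet := \liminf_{k \to \infty} \sum_{x \in \cS} \alpha(k,x)\, x \cdot e_1 > 0 .
\]
\end{itemize}
In particular $\fR \ge 1$ and $v_\bullet \le \fR$.

\begin{theorem}
\label{t:main}
Assume \textnormal{(S)} and \textnormal{(D)}, and let $v_\star \in (0,v_\bullet)$. There are $\rho_\star = \rho_\star(\alpha,v_\star) < \infty$ and $\gamma_\star = \gamma_\star(\alpha,v_\star) > 0$ such that, for each $\rho \ge \rho_\star$, the following hold for some deterministic $v \in \R^d$ with $v \cdot e_1 \ge v_\star$ and some deterministic covariance matrix $\Sigma$.
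\begin{enumerate}
\item[(i)] (Law of large numbers) $\PP$-almost surely, $X_t/t \to v$ as $t \to \infty$.
\item[(ii)] (Functional central limit theorem) Under $\PP$, the processes
\[
\left( \frac{X_{\lfloor nt \rfloor} - v \lfloor nt \rfloor}{\sqrt n} \right)_{t \ge 0}
\]
converge in law as $n \to \infty$, in the Skorohod topology, to a Brownian motion with covariance matrix $\Sigma$.
\item[(iii)] (Large deviation bounds) For each $\varepsilon > 0$ there is $c > 0$ with
\begin{equation}
\label{e:ld}
\PP \big( |X_t/t - v| > \varepsilon \big) \le c^{-1} \exp\{-c\, t^{\gamma_\star}\} \qquad \text{for all } t \in \N .
\end{equation}
\end{enumerate}
\end{theorem}

This contains the main theorem of \cite{BHSST19}, where \eqref{e:ld} appears with $(\log t)^{3/2}$ in place of $t^{\gamma_\star}$. That paper also makes a third assumption, called (R): there is a single step $x_\bullet$ with $x_\bullet \cdot e_1 > 0$ and $\liminf_k \alpha(k,x_\bullet) > 0$. We will not need it. On the other hand, the renormalization scheme of \cite{BHSST19} has further uses, for an infection model and for the low density regime of \cite{BHSST20}, which we do not address.

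Section~\ref{ss:ideas} describes the argument and the origin of its ingredients. Section~\ref{s:construction} contains two constructions of the walker. In Section~\ref{s:clusters} we show that every path sees many particles most of the time, and in Section~\ref{s:ballisticity} we deduce that the walker is ballistic. Section~\ref{s:regeneration} introduces the regeneration times and completes the proof.

The number $v_\star \in (0,v_\bullet)$ is fixed from now on. The letter $c$ stands for positive constants that can vary from line to line. They are allowed to depend on $v_\star$ and on the model, including $\rho$, but never on a time variable.

\subsection{Proof ideas}
\label{ss:ideas}

As in \cite{BHSST19, HHSST15}, we first prove ballisticity and then build regeneration times in the manner of Sznitman and Zerner \cite{SZ99}. From \cite{BHSST19} we also take the reduction of ballisticity, by a martingale inequality, to the statement that no Lipschitz path visits many sites with few particles.

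A union bound over paths does not prove this statement in low dimensions. There are exponentially many paths of length $n$, whereas for $d=1$ a point stays vacant for $n$ steps with probability about $e^{-c\rho\sqrt n}$. We keep instead only $2^k$ of the sparsely occupied sites of the path, arranged like a Cantor set, with $k$ of order $\log n$. The number of such arrangements is exponential in $2^k$. Their points are so far apart in time that each one has a Poisson number of particles, with mean proportional to $\rho$, that visit none of the others. For large $\rho$ the union bound then succeeds. We owe this idea to R\'ath \cite{Rath15}, who avoided sprinkling for random interlacements by counting embedded binary trees; such trees appear earlier in \cite{SS10}. In those works the tree is extracted from a connected crossing. Here it must be extracted from an arbitrary set of small positive density, which is the purpose of Lemma~\ref{l:extract}.

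For the regeneration, we create each particle, with its entire past and future, when the walker first meets it. At each step a Poisson($\rho$) number of trajectories is proposed at the position of the walker, and those that would have met the walker earlier are discarded. The walker is then a function of an i.i.d.\ sequence indexed by time, and the renewal property reduces to the independence of disjoint parts of this sequence. A related decomposition of the particles, according to their last visit to a given path, is used for mixing estimates in \cite{BV24}. The requirement that no particle link the past of a regeneration point to its future comes from \cite{HHSST15}, and the device of pushing the walker forward with fresh particles at a record time comes from \cite{BHSST19}.

\section{Construction}
\label{s:construction}

We first recall the description of the environment as a Poisson process of trajectories \cite{HHSST15}, which is used in Sections~\ref{s:clusters} and~\ref{s:ballisticity}. We then give the construction from an i.i.d.\ sequence that is used in Section~\ref{s:regeneration}.

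\subsection{Trajectories and heights}

A \emph{site} is a point $y = (x,t) \in \Z^d \times \Z$, and $t$ is its \emph{time}. A \emph{path} is a finite or infinite sequence of sites $y_j = (x_j,j)$, $j \ge 0$, with $x_0 = 0$ and $|x_{j+1} - x_j| \le \fR$. Thus $Y_j := (X_j,j)$ is a path. A \emph{trajectory} is a map $w \colon \Z \to \Z^d$. We identify it with its graph $\{(w_t,t) : t \in \Z\}$, so that it can be translated by a site or intersected with a set of sites.

Let $S$ be the random trajectory with $S_0 = 0$ whose increments $S_{t+1} - S_t$, $t \in \Z$, are i.i.d.\ with the step law of the particles. Probabilities concerning $S$ are denoted by $P$. There is a constant $c_0 < \infty$ such that
\begin{equation}
\label{e:heat}
P(S_t = x) \le c_0 |t|^{-1/2} \qquad \text{for all } x \in \Z^d,\ t \neq 0 .
\end{equation}
Indeed, with $a = P(S_1 \cdot e_1 \ne 0) > 0$, Fourier inversion for the first coordinate bounds the left side by $\frac1{2\pi}\int_{-\pi}^{\pi} |1 - a + a \cos u|^{|t|} \, du$.

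Let $\mu$ be the sum over $z \in \Z^d$ of the laws of $(z,0) + S$. Since $S - (S_t,t)$ is distributed as $S$ for every $t$, we have, for every site $y$,
\begin{equation}
\label{e:palm}
\text{the restriction of $\mu$ to $\{w : y \in w\}$ is the law of $y + S$.}
\end{equation}
We realize the particles as a Poisson point process $\omega$ of trajectories with intensity $\rho\mu$, so that $N(y)$ is the number of trajectories of $\omega$ containing $y$. For a set of sites $F$, let $N^F(y)$ count only those that avoid $F$, and let $Y^F_j = (X^F_j,j)$ be the walker in the environment $N^F$. We use $\PP$ for this walker as well.

The following form of the Azuma--Hoeffding inequality will be applied both to the particles and to the walker.

\begin{lemma}
\label{l:azuma}
Let $(\zeta_i)_{i \ge 1}$ be adapted to a filtration $(\cG_i)_{i \ge 0}$, with $|\zeta_i| \le r$, and put $M_j = \sum_{i=1}^j (\zeta_i - E[\zeta_i \mid \cG_{i-1}])$. For $\delta > 0$ and $a, n \ge 0$, the probability that $M_j \ge a + \delta j$ for some $j \ge n$ is at most $\exp\{-\delta r^{-2} (a + \delta n/2)\}$.
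\end{lemma}

\begin{proof}
Let $u = \delta/r^2$. Hoeffding's lemma \cite{Hoe63} gives $E[e^{u(M_j - M_{j-1})} \mid \cG_{j-1}] \le e^{u^2r^2/2} = e^{u\delta/2}$. Hence $e^{u(M_j - \delta j/2)}$ is a positive supermartingale started at $1$. On the event in question it reaches $e^{u(a + \delta n/2)}$, so the maximal inequality gives the claim.
\end{proof}

Fix an integer $m \ge 2$ with $m v_\star \ge 2$. Define the \emph{height} of a site, and a backward quadrant, by
\[
h(x,t) := m\, x \cdot e_1 - t, \qquad Q := \{ (x,t) : t < 0,\ h(x,t) < 0 \}.
\]
The function $h$ is linear and integer valued, and $y + Q$ is the set of sites that are strictly earlier and strictly lower than $y$. A ballistic walker gains height, since
\begin{equation}
\label{e:gain}
X_j \cdot e_1 > v_\star j \quad \text{implies} \quad h(Y_j) > j .
\end{equation}
Particles lose height. With $\lambda := m^{-2}$, Lemma~\ref{l:azuma} for $M_t = m S_t \cdot e_1$ and $\delta = 1$ yields
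\begin{equation}
\label{e:particle}
P \big( \exists\, t \ge n : h(S_t,t) \ge a \big) \le e^{-\lambda(a + n/2)}, \qquad a, n \ge 0 .
\end{equation}
The law of the graph of $S$ is invariant under $y \mapsto -y$. Taking $(a,n) = (1,0)$ and $(a,n) = (0,j)$ in \eqref{e:particle}, we therefore obtain
\begin{gather}
\label{e:beta}
\beta := P(S \cap Q = \emptyset) = P\big( h(S_t,t) \le 0 \ \ \forall\, t \ge 0 \big) > 0, \\
\label{e:hitQ}
P\big( (y + S) \cap Q \ne \emptyset \big) \le e^{-\lambda j/2} \quad \text{if $y$ has time $j \ge 0$ and $h(y) \ge 0$.}
\end{gather}

\subsection{The walker as a function of an i.i.d.\ sequence}
\label{ss:iid}

Under a law $\bP$, let $\xi = (\xi_n)_{n \ge 0}$ be an i.i.d.\ sequence with $\xi_n = (\Pi_n,U_n)$. Here $\Pi_n$ is a collection of a Poisson($\rho$) number of independent copies of $S$, and $U_n$ is uniform on $[0,1]$ and independent of $\Pi_n$. Fix a measurable $\phi \colon \Z_+ \times [0,1] \to \cS$ such that $\phi(k,U_0)$ has law $\alpha(k,\cdot)$.

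Set $Y_0 = 0$ and suppose that $Y_0,\dots,Y_n$ have been defined. The trajectories $Y_n + w$, $w \in \Pi_n$, are \emph{proposed} at time $n$. Those that avoid $\{Y_0,\dots,Y_{n-1}\}$ are \emph{accepted}. Let $N_n$ be the number of trajectories accepted at times $0,\dots,n$ that contain $Y_n$, and put
\[
Y_{n+1} := Y_n + \big( \phi(N_n,U_n), 1 \big).
\]
Note that $Y_n$ is measurable with respect to $\cF_n := \sigma(\xi_0,\dots,\xi_{n-1})$. The next lemma justifies writing $Y_n = (X_n,n)$ for this process too.

\begin{lemma}
\label{l:iid}
For every set of sites $F$ and every path $y = (y_0,\dots,y_n)$,
\begin{equation}
\label{e:iid}
\begin{split}
& \bP \big( (Y_0,\dots,Y_n) = y, \text{ no trajectory proposed before time $n$ meets } F \big) \\
& \qquad = \exp\Big\{ -\rho \sum_{j<n} P\big( (y_j + S) \cap F \ne \emptyset \big) \Big\}\; \PP\big( (Y^F_0,\dots,Y^F_n) = y \big).
\end{split}
\end{equation}
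In particular, taking $F = \emptyset$, the process $Y$ has the same law under $\bP$ and under $\PP$.
\end{lemma}

\begin{proof}
Carry out the proposals and acceptances at times $j < n$ along the deterministic path $y_j = (x_j,j)$ instead of $Y$. Let $N^y_j$ be the number of accepted trajectories containing $y_j$; none of them is accepted after time $j$. Let $A$ be the event that no proposed trajectory meets $F$. Integrating over the $U_j$ shows that the left side of \eqref{e:iid} equals
\[
\bP(A)\; \bE \Big[ \prod_{j<n} \alpha(N^y_j, x_{j+1} - x_j) \,\Big|\, A \Big],
\]
and $\bP(A)$ is the exponential factor in \eqref{e:iid}. Given $A$, the trajectories accepted at the times $j = 0,\dots,n-1$ form independent Poisson processes. By \eqref{e:palm}, their intensities are the restrictions of $\rho\mu$ to the sets
\[
\big\{ w : y_j \in w,\ w \cap (F \cup \{y_0,\dots,y_{j-1}\}) = \emptyset \big\}, \qquad j < n .
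\]
These sets partition the set of trajectories that avoid $F$ and meet $\{y_0,\dots,y_{n-1}\}$. So the law of $(N^y_j)_{j<n}$ given $A$ is that of $(N^F(y_j))_{j<n}$, and the conditional expectation above is the last factor in \eqref{e:iid}.
\end{proof}

\section{Clusters of poor sites}
\label{s:clusters}

This section takes the place of the renormalization scheme. Fix $K \in \N$ and $\varepsilon_\star > 0$. For a site $y$, let $W^*_y$ be the set of trajectories that contain $y$ and avoid $y + Q$. By \eqref{e:palm} and \eqref{e:beta}, $\mu(W^*_y) = \beta$. We call $y$ \emph{poor} if $\omega(W^*_y) < K$. Counting only these trajectories will let us treat the environments $N$ and $N^Q$ at the same time. For $n \in \N$, let
\[
\cA_n := \big\{ \text{for some path and some $j \ge n$, more than $\varepsilon_\star j$ of $y_0,\dots,y_{j-1}$ are poor} \big\}.
\]

\begin{proposition}
\label{p:poor}
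There are $\rho_\star < \infty$ and $\gamma \in (0,1)$, depending on $K$ and $\varepsilon_\star$, such that $\PP(\cA_n) \le \exp\{-n^\gamma\}$ for all $\rho \ge \rho_\star$ and $n \in \N$.
\end{proposition}

Choose an integer $\ell \ge 5$ so large that
\begin{equation}
\label{e:ell}
\sum_{i \ge 1} (2/\ell)^i \le \frac{\varepsilon_\star}{2} \qquad \text{and} \qquad c_0 \sum_{i \ge 1} 2^{i-1} \ell^{-i/2} \le \frac{\beta}{2},
\end{equation}
and put $L := \ell^2$. Distances between sites are measured in the supremum norm of $\Z^{d+1}$.

\begin{definition}
A \emph{$0$-cluster} is a set consisting of one site. For $k \ge 1$, a \emph{$k$-cluster} is a set of diameter at most $\fR L^k$ of the form $C' \cup C''$, where $C'$ and $C''$ are $(k-1)$-clusters and every time in $C'$ differs by at least $\ell^k$ from every time in $C''$.
\end{definition}

A $k$-cluster has $2^k$ sites, all with different times. We show in turn that dense subsets of paths contain clusters, that there are few clusters, and that a given cluster is unlikely to consist of poor sites.

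\begin{lemma}
\label{l:extract}
Let $A$ be a set of sites of a path, with times in an interval of $L^k$ consecutive integers. If $A$ contains no $k$-cluster, then
\[
\# A \le L^k \sum_{i=1}^k (2/\ell)^i \le \varepsilon_\star L^k/2 .
\]
\end{lemma}

\begin{proof}
We use induction on $k$. For $k = 0$ the set $A$ is empty. Let $k \ge 1$. If $A$ contains a $(k-1)$-cluster $C$, delete from $A$ all sites whose time differs by less than $\ell^k$ from a time in $C$; otherwise delete nothing. At most $2^{k-1} \cdot 2\ell^k = L^k (2/\ell)^k$ sites are deleted. What remains contains no $(k-1)$-cluster: since $A$ has diameter at most $\fR L^k$, such a cluster would form a $k$-cluster together with $C$. Now cut the interval into $L$ intervals of length $L^{k-1}$ and apply the induction hypothesis to the remaining sites in each of them.
\end{proof}

\begin{lemma}
\label{l:count}
Let $\Gamma := (3\fR L)^{d+1}$. The number of $k$-clusters within distance $\fR L^{k+1}$ of the origin is at most $\Gamma^{2^{k+1}}$.
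\end{lemma}

\begin{proof}
For $i \ge 1$, a ball of radius $\fR L^i$ has at most $\Gamma^i$ sites. Call the earliest site of a cluster its root, and let $a_k$ be the number of $k$-clusters with a given root. Each of them is the union of a $(k-1)$-cluster with that root and a $(k-1)$-cluster rooted within distance $\fR L^k$ of it. Thus $a_0 = 1$ and $a_k \le \Gamma^k a_{k-1}^2$, which gives $a_k \le \Gamma^{2^{k+1} - k - 2}$ by induction. There are at most $\Gamma^{k+1}$ choices for the root.
\end{proof}

\begin{lemma}
\label{l:cost}
Let $\eta(\rho)$ be the probability that a Poisson variable of mean $\rho\beta/2$ is smaller than $K$. For every $k$-cluster $C$,
\[
\PP( \text{all sites of $C$ are poor} ) \le \eta(\rho)^{2^k}.
\]
\end{lemma}

\begin{proof}
For $y \in C$, let $V_y$ be the set of trajectories in $W^*_y$ that contain no other site of $C$. By the definition of a cluster, $C \setminus \{y\}$ splits into groups of $2^{i-1}$ sites, $1 \le i \le k$, where the times in the $i$-th group differ by at least $\ell^i$ from the time of $y$. Hence \eqref{e:heat}, \eqref{e:palm} and \eqref{e:ell} give
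\[
\mu(V_y) \ge \beta - c_0 \sum_{i=1}^k 2^{i-1} \ell^{-i/2} \ge \beta/2 .
\]
The sets $V_y$, $y \in C$, are disjoint, so the $\omega(V_y)$ are independent Poisson variables with means at least $\rho\beta/2$. Finally, $\omega(V_y) < K$ whenever $y$ is poor.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:poor}]
Let $\gamma := \log 2/\log L$, and choose $\rho_\star$ such that $\Gamma^2 \eta(\rho) \le e^{-4}$ for all $\rho \ge \rho_\star$. Suppose that more than $\varepsilon_\star j$ of the sites $y_0,\dots,y_{j-1}$ of a path are poor, and define $k$ by $L^k \le j < L^{k+1}$. The times $0,\dots,j-1$ are covered by at most $2j/L^k$ intervals of length $L^k$, so one of these intervals carries more than $\varepsilon_\star L^k/2$ of those poor sites. By Lemma~\ref{l:extract}, there is a $k$-cluster of poor sites within distance $\fR L^{k+1}$ of the origin. Defining $k_0$ by $L^{k_0} \le n < L^{k_0+1}$, we conclude from Lemmas~\ref{l:count} and~\ref{l:cost} that
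\[
\PP(\cA_n) \le \sum_{k \ge k_0} \big( \Gamma^2 \eta(\rho) \big)^{2^k} \le 2 e^{-4 \cdot 2^{k_0}} \le e^{-2^{k_0+1}} \le e^{-n^\gamma}. \qedhere
\]
\end{proof}

\section{Ballisticity}
\label{s:ballisticity}

We now choose the parameters. By Assumption (D), there are $\delta > 0$ and $K \in \N$ such that
\begin{equation}
\label{e:K}
\sum_{x \in \cS} \alpha(k,x)\, x \cdot e_1 \ge v_\star + 2\delta \qquad \text{for all } k \ge K .
\end{equation}
Put $\varepsilon_\star := \delta/(2\fR)$ and $\kappa := \delta^2/(2\fR^2)$, and take $\rho_\star$ and $\gamma$ from Proposition~\ref{p:poor}. For the rest of the paper we fix $\rho \ge \rho_\star$.

\begin{theorem}
\label{t:ballistic}
For all $n \in \N$,
\begin{equation}
\label{e:ballistic}
\PP \big( \exists\, j \ge n : X_j \cdot e_1 \le v_\star j \big) \le e^{-n^\gamma} + e^{-\kappa n}.
\end{equation}
Moreover,
\begin{equation}
\label{e:escape}
\PP \big( h(Y^Q_j) \ge 0 \ \ \forall\, j \ge 0 \big) > 0 .
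\end{equation}
\end{theorem}

\begin{proof}
Consider first the walker in an arbitrary deterministic environment. Let $B_j$ be the number of times $i < j$ at which it sees fewer than $K$ particles. By \eqref{e:K}, the conditional means of its first $j$ steps in direction $e_1$ add up to at least $(v_\star + 2\delta) j - 2\fR B_j$, and this is at least $(v_\star + \delta) j$ if $B_j \le \varepsilon_\star j$. Lemma~\ref{l:azuma} with $\zeta_i = -(X_i - X_{i-1}) \cdot e_1$ and $a = 0$ therefore shows that
\begin{equation}
\label{e:quenched}
\big\{ \exists\, j \ge n : B_j \le \varepsilon_\star j \text{ and } X_j \cdot e_1 \le v_\star j \big\} \quad \text{has probability at most } e^{-\kappa n}.
\end{equation}

Condition on $\omega \notin \cA_n$ and apply this to the environment $N$. Every site with $N(y) < K$ is poor, so $B_j \le \varepsilon_\star j$ for all $j \ge n$. Together with Proposition~\ref{p:poor}, this proves \eqref{e:ballistic}.

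Next, condition on $\omega \notin \cA_1$ and consider the environment $N^Q$. Suppose that $j \ge 1$ is the first time at which $h(Y^Q_j) < 0$. Then $X^Q_j \cdot e_1 \le v_\star j$ by \eqref{e:gain}. Each site $y = Y^Q_i$ with $i < j$ satisfies $Q \subset y + Q$, and hence $N^Q(y) \ge \omega(W^*_y)$. So $B_j$ only counts visits to poor sites, and $B_j \le \varepsilon_\star j$. By \eqref{e:quenched} and Proposition~\ref{p:poor}, both with $n = 1$, the probability in \eqref{e:escape} is at least $(1 - e^{-1})(1 - e^{-\kappa})$.
\end{proof}

\section{Regeneration: proof of Theorem~\ref{t:main}}
\label{s:regeneration}

Theorem~\ref{t:main} only concerns the law of $X$. By Lemma~\ref{l:iid} we may thus work under $\bP$, where \eqref{e:ballistic} remains valid. We write $\theta^n\xi := (\xi_{n+j})_{j \ge 0}$. Let
\[
D_n := \sup \big( \{0\} \cup \{ h(w_t,t) : w \in \Pi_n,\ t \ge 0 \} \big),
\]
so that, from time $n$ on, no trajectory proposed at time $n$ is higher than $h(Y_n) + D_n$. The $D_n$ are i.i.d., and \eqref{e:particle} gives
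\begin{equation}
\label{e:D}
\bP(D_0 \ge a) \le \rho\, e^{-\lambda a}, \qquad a > 0 .
\end{equation}
We say that the time $n$ is \emph{clear} if
\[
h(Y_n) > h(Y_k) + D_k \qquad \text{for all } 0 \le k < n .
\]
This event belongs to $\cF_n$. For $0 \le n \le n' \le \infty$ with $n$ finite, let $G(n,n') \in \cF_{n'}$ be the event that
\begin{equation}
\label{e:G}
h(Y_j) \ge h(Y_n) \quad \text{and no trajectory proposed at time $j$ meets } Y_n + Q
\end{equation}
for every $j$ with $n \le j < n'$. We abbreviate $G_s := G(0,s)$ and $G := G(0,\infty)$.

A \emph{regeneration time} is a clear time $n \ge 1$ for which $G(n,\infty)$ occurs. Let $\tau = \tau_1 < \tau_2 < \cdots$ be the regeneration times in increasing order, and set $\tau_0 := 0$. The two results below are proved in Sections~\ref{ss:tail} and~\ref{ss:renewal}.

\begin{theorem}
\label{t:tail}
We have $\bP(G) > 0$, and $\bP(\tau > T) \le c^{-1} \exp\{-c\, T^{\gamma/2}\}$ for all $T \ge 1$.
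\end{theorem}

It follows that the same tail bound, with another constant, holds under $\hP := \bP(\,\cdot \mid G)$. We write $\hE$ for the corresponding expectation.

\begin{theorem}
\label{t:renewal}
Under $\bP$, all the $\tau_i$ are almost surely finite, and the increments $Y_{\tau_{i+1}} - Y_{\tau_i}$, $i \ge 1$, are i.i.d.\ with the law of $Y_\tau$ under $\hP$.
\end{theorem}

The main theorem follows from these in the usual way.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Define
\[
v := \frac{\hE[X_\tau]}{\hE[\tau]}, \qquad \bar X_n := X_n - vn, \qquad \Sigma := \frac{\hE\big[ \bar X_\tau \bar X_\tau^{\mathsf T} \big]}{\hE[\tau]}, \qquad \gamma_\star := \frac{\gamma}{8}.
\]
Since $|v| \le \fR$, the steps of $\bar X$ have norm at most $2\fR$. The vectors $Z_i := \bar X_{\tau_{i+1}} - \bar X_{\tau_i}$, $i \ge 1$, are i.i.d., centred and square integrable. Let $k(j) := \#\{ i \ge 1 : \tau_{i+1} \le j \}$, and let $H_n$ be the event that $\tau_{i+1} - \tau_i \le n^{1/4}$ for all $0 \le i \le n$. Then
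\begin{equation}
\label{e:approx}
\bP(H_n^c) \le c^{-1} e^{-c n^{\gamma_\star}} \qquad \text{and} \qquad \max_{j \le n} \Big| \bar X_j - \sum_{i=1}^{k(j)} Z_i \Big| \le 4\fR n^{1/4} \ \text{ on } H_n,
\end{equation}
because the difference comes only from the block $[0,\tau_1]$ and the block containing $j$.

By Donsker's theorem, $(n^{-1/2} \sum_{i \le nt} Z_i)_{t \ge 0}$ converges in law to a Brownian motion with covariance matrix $\hE[\tau]\, \Sigma$. By the strong law of large numbers for $(\tau_i)$, almost surely $k(\lfloor nt \rfloor)/n \to t/\hE[\tau]$, locally uniformly in $t$. The first limit is continuous and the second is deterministic, so the two may be composed \cite[Section~14]{Bil99}. With \eqref{e:approx}, this proves (ii).

For (iii), fix $\varepsilon > 0$ and let $Z'_i := Z_i \mathbf{1}\{\tau_{i+1} - \tau_i \le n^{1/4}\}$. Then $|Z'_i| \le 2\fR n^{1/4}$, and $\bE[Z'_1] \to 0$ as $n \to \infty$. For large $n$, on $H_n \cap \{ |\bar X_n| > \varepsilon n \}$ there is thus a $k \le n$ for which some coordinate of $\sum_{i=1}^k (Z'_i - \bE[Z'_i])$ exceeds $\varepsilon n/(2d)$ in absolute value. Hoeffding's inequality \cite{Hoe63} states that a sum of at most $n$ independent variables with values in $[-r,r]$ deviates from its mean by more than $u$ with probability at most $2e^{-u^2/(2nr^2)}$. Hence, for large $n$ and with $c$ depending on $\varepsilon$,
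\[
\bP\big( |\bar X_n| > \varepsilon n \big) \le \bP(H_n^c) + 2dn\, e^{-c\sqrt n},
\]
which gives (iii) after decreasing $c$. Statement (i) follows from (iii) by the Borel--Cantelli lemma, and then $v \cdot e_1 \ge v_\star$ by \eqref{e:ballistic}.
\end{proof}

\subsection{Control of the regeneration time}
\label{ss:tail}

Our first lemma is deterministic. It says that, after a clear time and for as long as \eqref{e:G} holds, the walker moves as if it had no past.

\begin{lemma}
\label{l:restart}
Let $n$ be clear and let $\widetilde Y$ be the walker built from $\theta^n\xi$. For every $s \in \Z_+ \cup \{\infty\}$, the event $G(n,n+s)$ occurs if and only if $\theta^n\xi \in G_s$. In that case, $Y_{n+j} = Y_n + \widetilde Y_j$ for all integers $0 \le j \le s$.
\end{lemma}

\begin{proof}
It suffices to treat finite $s$, which we do by induction. The case $s = 0$ is trivial. Assume the statement for $s$. If both events fail for $s$, they also fail for $s+1$. Otherwise the two walkers agree, up to translation by $Y_n$, for $s$ steps. The additional condition required for $s+1$ is then the same for both events. Suppose that it holds; we must check that the next steps agree.

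At time $n+s$, the trajectories proposed before time $n$ are strictly lower than $Y_n$, because $n$ is clear. As $h(Y_{n+s}) \ge h(Y_n)$, they do not contribute to $N_{n+s}$. The trajectories proposed at times $n,\dots,n+s$ avoid $Y_n + Q$, and this set contains $Y_0,\dots,Y_{n-1}$. So each of them is accepted for $Y$ exactly when its translate is accepted for $\widetilde Y$. The two walkers thus see the same number of particles and use the same variable $U_{n+s}$, and they take the same step.
\end{proof}

Next we show that $G$ has positive probability and is unlikely to fail for the first time at a late stage.

\begin{lemma}
\label{l:G}
We have $\bP(G) > 0$, and $\bP(G_s \setminus G) \le c^{-1} e^{-c s^\gamma}$ for all $s \in \N$.
\end{lemma}

\begin{proof}
Take $F = Q$ in \eqref{e:iid} and sum over the paths $(y_0,\dots,y_s)$ with non-negative heights. By \eqref{e:hitQ},
\[
\bP(G_s) \ge \exp\Big\{ -\rho \sum_{j \ge 0} e^{-\lambda j/2} \Big\}\; \PP\big( h(Y^Q_j) \ge 0 \ \ \forall\, j \ge 0 \big).
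\]
The right side does not depend on $s$ and is positive by \eqref{e:escape}. Since $G_s \downarrow G$, the first claim follows.

On $G_s \setminus G$ there is a $j \ge s$ such that either $h(Y_j) < 0$, or else $h(Y_j) \ge 0$ and a trajectory proposed at time $j$ meets $Q$. Since $\Pi_j$ is independent of $Y_j$, we obtain from \eqref{e:gain}, \eqref{e:ballistic} and \eqref{e:hitQ} that
\[
\bP(G_s \setminus G) \le e^{-s^\gamma} + e^{-\kappa s} + \rho \sum_{j \ge s} e^{-\lambda j/2}. \qedhere
\]
\end{proof}

It remains to find many clear times. Let $\nu := 1/(2m\fR)$ and, using \eqref{e:D}, fix $b \in \N$ such that $\bE[(D_0 - b)^+] < \nu$. A time $n \ge 1$ is a \emph{record} if $h(Y_n) > h(Y_k)$ for all $k < n$. It is a \emph{good record} if in addition
\[
h(Y_n) + b > h(Y_k) + D_k \qquad \text{for all } k < n .
\]
Both events belong to $\cF_n$.

\begin{lemma}
\label{l:records}
\begin{enumerate}
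\item[(a)] For all $T \in \N$, the probability that $[1,T]$ contains fewer than $\nu T$ good records is at most $c^{-1} e^{-c T^\gamma}$.
\item[(b)] There is $p > 0$ such that, for every $n$, $\bP(n+b \text{ is clear} \mid \cF_n) \ge p^b$ on the event that $n$ is a good record.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) One step raises the height by at most $m\fR$. So if $h(Y_T) \ge T$, there are at least $2\nu T$ records in $[1,T]$. A record $n$ that is not good satisfies
\[
h(Y_k) < h(Y_n) \le h(Y_k) + D_k - b
\]
for some $k < n$. Different records have different integer heights, so each $k$ accounts for at most $(D_k - b)^+$ such records. The probability in (a) is therefore at most
\[
\bP\big( h(Y_T) < T \big) + \bP\Big( \sum_{k<T} (D_k - b)^+ > \nu T \Big).
\]
The first term is bounded by \eqref{e:gain} and \eqref{e:ballistic}. The second is at most $e^{-cT}$ by the exponential Markov inequality, since the summands are i.i.d., have an exponential moment, and have mean less than $\nu$.

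(b) Let $n$ be any record. With probability $\beta^{2K} e^{-\rho} \rho^K/K!$, and independently of $\cF_n$, the collection $\Pi_n$ consists of exactly $K$ trajectories, each of which avoids $Q$ and has height at most $0$ at all non-negative times. Here we used \eqref{e:beta} and the independence of the past and the future of $S$. In this case $D_n = 0$. Moreover, all $K$ proposals are accepted, because $Y_0,\dots,Y_{n-1} \in Y_n + Q$, and so $N_n \ge K$. By \eqref{e:K}, the next step $x$ then satisfies $x \cdot e_1 \ge 1$ with conditional probability at least $v_\star/\fR$, and such a step raises the height since $m \ge 2$. Thus, on the event that $n$ is a record,
\[
\bP\big( D_n = 0,\ h(Y_{n+1}) \ge h(Y_n) + 1 \mid \cF_n \big) \ge p := \frac{v_\star}{\fR}\, \beta^{2K} e^{-\rho} \frac{\rho^K}{K!}.
\]
When this event occurs, $n+1$ is again a record, so the estimate can be iterated. If $n$ is a good record and the event occurs at each of the times $n,\dots,n+b-1$, then $n+b$ is clear.
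\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:tail}]
We have already shown that $\bP(G) > 0$. Let $T \in \N$ and $s := \lceil \sqrt T\, \rceil$. Let $n_1$ be the first good record, and let $n_{i+1}$ be the first good record at or after time $n_i + b + s$. These are stopping times for $(\cF_n)$. When $n_i < \infty$, we say that the $i$-th trial \emph{succeeds} if $n_i + b$ is clear and $\theta^{n_i+b}\xi \in G_s$, and that it \emph{fails} otherwise.

By Lemma~\ref{l:records}(b) and the independence of the $\xi_j$, on $\{n_i < \infty\}$ the trial succeeds with conditional probability at least $q := p^b\, \bP(G) > 0$ given $\cF_{n_i}$. Its outcome is measurable with respect to $\cF_{n_i+b+s} \subset \cF_{n_{i+1}}$. Hence the probability that the first $J$ trials all take place and fail is at most $(1-q)^J$.

Take $J := \lceil \nu T/(b+s) \rceil$. Every good record lies in one of the intervals $[n_i, n_i+b+s)$, so $n_J \le T$ whenever $[1,T]$ contains at least $\nu T$ good records. Finally, if trial $i$ succeeds, then by Lemma~\ref{l:restart} either $n_i + b$ is a regeneration time or $\theta^{n_i+b}\xi \in G_s \setminus G$. Using Lemma~\ref{l:records}(a) and a union bound over the value of $n_i + b$, we get
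\[
\bP(\tau > T + b) \le c^{-1} e^{-cT^\gamma} + (1-q)^J + (T+b)\, \bP(G_s \setminus G).
\]
Since $J \ge c\sqrt T$ and $s \ge \sqrt T$, Lemma~\ref{l:G} completes the proof.
\end{proof}

\subsection{The renewal property}
\label{ss:renewal}

\begin{proof}[Proof of Theorem~\ref{t:renewal}]
We begin with two observations about a regeneration time $n$.

First, if $0 \le k < n$, then $h(Y_k) < h(Y_n)$ and $Y_k + Q \subset Y_n + Q$. Therefore $G(k,\infty)$ occurs if and only if $G(k,n)$ does. Let $A_n \in \cF_n$ be the event that $n$ is clear and that $G(k,n)$ fails for every clear $k$ with $1 \le k < n$. In view of Lemma~\ref{l:restart}, we have shown that
\begin{equation}
\label{e:factor}
\{\tau = n\} = A_n \cap \{\theta^n\xi \in G\}, \qquad G \cap \{\tau = n\} = G_n \cap A_n \cap \{\theta^n\xi \in G\}.
\end{equation}

Second, if $k < n \le j$, then $h(Y_k) + D_k < h(Y_n) \le h(Y_j)$. So the times before $n$ play no role in deciding whether a later time is clear. By Lemma~\ref{l:restart}, the increments of $Y$ after time $n$ are those of the walker built from $\theta^n\xi$. Consequently, for $j \ge 1$, the time $n + j$ is a regeneration time for $\xi$ if and only if $j$ is one for $\theta^n\xi$. Regarding $Y_\tau$ as a function of $\xi$, this means that
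\begin{equation}
\label{e:shift}
Y_{\tau_{i+1}} - Y_{\tau_i} = Y_\tau(\theta^{\tau_i}\xi), \qquad i \ge 1,
\end{equation}
whenever one of the two sides is defined.

By Theorem~\ref{t:tail}, $\tau$ is almost surely finite under both $\bP$ and $\hP$. Under $\bP$, the sequence $\theta^n\xi$ is independent of $\cF_n$ and has law $\bP$. It then follows from \eqref{e:factor} that, under both $\bP$ and $\hP$, the sequence $\theta^\tau\xi$ is independent of $Y_\tau = (X_\tau,\tau)$ and has law $\hP$. Applying this successively to $\xi$, $\theta^{\tau_1}\xi$, $\theta^{\tau_2}\xi, \dots$ and using \eqref{e:shift} proves the theorem.
\end{proof}

\end{document}
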